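\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dV}{\operatorname{d}_V}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Width and finite extinction by one gradient step]
{Width and finite extinction time by one gradient step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article gives short proofs of the two main results of Colding and
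Minicozzi in \cite{CM2}. The first says that a closed manifold has
sweepouts by $2$-spheres in which every slice of nearly maximal area is
close to a union of minimal spheres. The second is the differential
inequality for the width that makes the Ricci flow on a homotopy
$3$-sphere become extinct in finite time. Both are proved with their
original hypotheses and constants.

Start with a nearly optimal sweepout and move each slice by a single step
of gradient descent for the energy. A slice whose area is still close to
the width is then nearly conformal, and its first variation is small,
though only in a weak norm. We show that this is already enough for
compactness. The reason is the following elementary fact (see Proposition
\ref{p:area} below):

\vskip2mm
\begin{center}
\parbox{5.4in}{Every map $v:\Sp^2\to\RR^N$, conformal or not, has area at
most $\frac18\left(\int|\Delta v|\right)^2$.}
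\end{center}
\vskip2mm

\noindent
For harmonic maps $|\Delta v|\le C|\nabla v|^2$, and for conformal maps
area equals energy. Together these give $\E\le C\E^2$, so the energy is
either zero or bounded below. Applied to the energy that concentrates along
a sequence, the same reasoning shows that concentration occurs only at
points and only in definite amounts. This one statement replaces both the
small energy estimates and the analysis of necks. Indeed, a small positive
amount of energy on a long neck could be pushed into a point by conformal
maps, and that is exactly what it forbids.

Minimal spheres were first produced by min-max by Sacks and Uhlenbeck,
\cite{SaU}, who perturbed the energy and left open whether energy is lost
in the limit. Jost, \cite{Jo}, found a min-max sequence with no loss. Lamm,
\cite{La}, later did this for the Sacks--Uhlenbeck and biharmonic
perturbations, using small energy regularity, an entropy condition and
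estimates on necks. The proof in \cite{CM2}, which controls \emph{all}
nearly maximal slices, tightens sweepouts by repeated harmonic replacement.
It needs a convexity theorem for the energy, continuity of the replacement
up to the boundary, and estimates for almost harmonic maps on long
cylinders. None of these tools appears here. Finite extinction itself is
due to Perelman, \cite{Pe}, and to Colding--Minicozzi, \cite{CM1}. Perelman
used a different width, built from families of loops; the recent
formalization \cite{QLKC} follows that route.

Several ideas below are borrowed. From \cite{CM1} and \cite{CM2} we take
the way good sweepouts are used under the Ricci flow, the comparison of
area with energy by uniformization, and the insight that near conformality
should prevent loss of energy. The gradient step is a form of Palais'
pseudo-gradient construction, \cite{Pl}. Finding atoms from a reversed
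inequality between limit measures is the method of Lions, \cite{Li}, and
subtracting bubbles goes back to Struwe, \cite{St}, and Brezis--Coron,
\cite{BC}. For conformal immersions the area bound is, up to its constant,
a case of the Michael--Simon inequality, \cite{MS}. The integral behind it
is the area of the amoeba of a line; see \cite{PR}, \cite{Ps}, and also
\cite{Ni} for the planar version of Lemma \ref{l:kernel}. What we add is
the use of this bound for arbitrary maps, and the compactness theorem that
comes from it.

Beyond textbook analysis and topology, we quote four results, each stated
where it is used: the evolution of scalar curvature, Gauss--Bonnet for
branched minimal spheres, uniformization of $\Sp^2$ with parameters, and
smoothness of weakly harmonic maps from surfaces. The last is only a
convenience; see Remark \ref{r:reg}.

\section{Width and finite extinction}

\subsection{Width}

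Let $(M,g)$ be a closed Riemannian manifold, isometrically embedded in
$\RR^N$. For $u\in W^{1,2}(\Sp^2,\RR^N)$ and a local orthonormal frame
$e_1,e_2$, put $J_u=|u_{e_1}\wedge u_{e_2}|$ and
\[
 \E(u)=\frac12\int_{\Sp^2}|\nabla u|^2\,,\qquad
 \Area(u)=\int_{\Sp^2}J_u\,.
\]
We have $2J_u\le|\nabla u|^2$, and $u$ is called \emph{conformal} if
equality holds almost everywhere. Since the wedge product is bilinear,
\begin{equation}\label{e:areacont}
 |\Area(u)-\Area(v)|\le\|\nabla u-\nabla v\|_{L^2}
 \left(\|\nabla u\|_{L^2}+\|\nabla v\|_{L^2}\right).
\end{equation}
Let $X$ be the Banach space $C^0\cap W^{1,2}(\Sp^2,\RR^N)$ with the norm
\[
 \|\phi\|=\sup|\phi|+\|\nabla\phi\|_{L^2}\,.
\]
A \emph{sweepout} is a continuous path $\sigma:[0,1]\to X$ whose slices
$\sigma_t$ map into $M$, with $\sigma_0$ and $\sigma_1$ constant. We write
$\Omega_\beta$ for the set of sweepouts that can be joined to a given
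sweepout $\beta$ through sweepouts. A sweepout induces a map from $\Sp^3$
to $M$, and we call it \emph{non-trivial} if this map is not
null-homotopic. The \emph{width} is
\[
 W=W(g)=\inf_{\sigma\in\Omega_\beta}\ \max_t\ \E(\sigma_t)\,.
\]
The next two facts are known; proofs are included in Appendix \ref{a:eq}.

\begin{Pro}\label{p:eq}
(1) $W=\inf_{\sigma\in\Omega_\beta}\max_t\Area(\sigma_t)$.\quad
(2) If $\beta$ is non-trivial, then $W>0$.
\end{Pro}

\subsection{Finite extinction}

A closed orientable $3$-manifold that is prime and not aspherical has
$\pi_3\ne0$ (see \cite{CM1}), so it has a non-trivial sweepout. The
following theorem therefore applies to all such manifolds.

\begin{Thm}\label{t:upper}
(\cite{CM1}, \cite{CM2}). Let $\beta$ be a non-trivial sweepout of a closed
$3$-manifold $M$, and let $g(t)$ solve $\partial_tg=-2\Ric$. Choose $C>0$
so that the scalar curvature of $g(0)$ is at least $-3/(2C)$. Then
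\begin{equation}\label{e:dini}
 \limsup_{h\downarrow0}\frac{W(g(t+h))-W(g(t))}{h}
 \le-4\pi+\frac{3}{4(t+C)}\,W(g(t))\,.
\end{equation}
Consequently, the flow becomes extinct in finite time.
\end{Thm}

Here is why the last assertion follows. The metrics $g(t)$ and $g(\tau)$
are bi-Lipschitz with constant tending to one as $t\to\tau$, so $W(g(t))$
is continuous. By \eqref{e:dini}, the function
\[
 (t+C)^{-3/4}\,W(g(t))+16\pi\,(t+C)^{1/4}
\]
is then non-increasing. As $W\ge0$, this bounds $t$ in terms of $C$ and
$W(g(0))$. For the flow with surgery, the passage from \eqref{e:dini} to
extinction is explained in 1.5 of \cite{Pe} and section 4 of \cite{CM1}.
Like \cite{CM2}, we refer to those papers for that step, which does not
depend on how \eqref{e:dini} is proved.

\subsection{Varifold convergence}

Let $G_2M$ be the bundle of unoriented tangent $2$-planes. A $W^{1,2}$ map
$u:\Sp^2\to M$ defines a measure $V_u$ on $G_2M$ of mass $\Area(u)$ by
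\begin{equation}\label{e:var}
 V_u(\psi)=\int_{\Sp^2}\psi\big(du(T_x\Sp^2)\big)\,J_u\,,
 \qquad\psi\in C^0(G_2M)\,.
\end{equation}
The integrand is set to zero where $J_u=0$; it is then a continuous
function of $(u,du)$. A finite collection of maps defines the sum of the
corresponding measures. Fix a dense sequence $\psi_n$ in the unit ball of
$C^0(G_2M)$. The \emph{varifold distance} is
\[
 \dV(V,V')=\sum_n2^{-n}\,|V(\psi_n)-V'(\psi_n)|\,.
\]
For sequences of bounded mass, $\dV(V_k,V_k')\to0$ if and only if
$V_k(\psi)-V_k'(\psi)\to0$ for every $\psi$.

\subsection{Existence of good sweepouts}

By a \emph{minimal sphere} we mean a smooth non-constant conformal harmonic
map from $\Sp^2$ to $M$. In the next theorem $M$ may have any dimension.

\begin{Thm}\label{t:existence}
(\cite{CM2}). If $\beta$ is non-trivial, then there are
$\gamma^j\in\Omega_\beta$ with $\max_s\E(\gamma^j_s)\to W$ that have the
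following property. For each $\epsilon>0$ there are $\bar j$ and $\delta>0$
such that, whenever $j>\bar j$ and $\Area(\gamma^j_s)>W-\delta$, one can
find minimal spheres $\omega_1,\dots,\omega_m$, $m\ge1$, of total area $W$
with
\[
 \dV\Big(V_{\gamma^j_s}\,,\ \sum_iV_{\omega_i}\Big)<\epsilon\,.
\]
\end{Thm}

\subsection{The rate of change of width}

We next deduce Theorem \ref{t:upper} from Theorem \ref{t:existence}, along
the lines of \cite{CM1}. Three standard facts are needed.

First, the scalar curvature satisfies
$\partial_tR=\Delta R+2|\Ric|^2\ge\Delta R+\frac23R^2$ (see \cite{Ha}), so
the maximum principle gives
\begin{equation}\label{e:scalar}
 R(t)\ge-\frac{3}{2(t+C)}\,.
\end{equation}

Second, in dimension three the trace of $\Ric$ over a $2$-plane $T$ is
$\psi(T)=R/2+K_M(T)$, where $K_M$ is the sectional curvature. Fix a time
$\tau$, and compute $\psi$ and $V_u$ with $g(\tau)$. Expanding the area
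element of each plane in $h$ gives, uniformly in $u$,
\begin{equation}\label{e:taylor}
 \Area_{g(\tau+h)}(u)=\big(1+O(h^2)\big)\Area_{g(\tau)}(u)-h\,V_u(\psi)\,.
\end{equation}

Third, a minimal sphere $\omega$ is a minimal immersion away from finitely
many branch points, of orders $b_i>0$, and the curvature $K$ of the induced
metric has integral $4\pi+2\pi\sum b_i$; see \cite{SaU} and \cite{SY}. The
Gauss equation gives $K\le K_M$. Together with \eqref{e:scalar}, this
yields
\begin{equation}\label{e:gb}
 V_\omega(\psi)\ge4\pi-\frac{3}{4(\tau+C)}\,\Area_{g(\tau)}(\omega)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Write $W(t)=W(g(t))$ and take any sequence $h_k\downarrow0$. Let $\gamma^j$
be given by Theorem \ref{t:existence} for $g(\tau)$, and choose
$j_k\to\infty$ so that all slices of $\gamma^{j_k}$ have $g(\tau)$-energy
at most $W(\tau)+h_k^2$. By Proposition \ref{p:eq}(1), one of these slices,
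say $u_k$, has $g(\tau+h_k)$-area at least $W(\tau+h_k)$. Now
\eqref{e:taylor} gives
\[
 W(\tau+h_k)\le\Area_{g(\tau)}(u_k)-h_kV_{u_k}(\psi)+O(h_k^2)
 \le W(\tau)-h_kV_{u_k}(\psi)+O(h_k^2)\,.
\]
Since $W(t)$ is continuous, it follows that
$\Area_{g(\tau)}(u_k)\to W(\tau)$. Hence the varifold distance from $u_k$
to some non-empty collection of minimal spheres of total area $W(\tau)$
tends to zero. Summing \eqref{e:gb} over the collection, we get
\[
 \liminf_{k\to\infty}V_{u_k}(\psi)\ge4\pi-\frac{3}{4(\tau+C)}\,W(\tau)\,.
\]
The last two displays prove \eqref{e:dini}.
\end{proof}

\subsection{Other parameter spaces}

The proof of Theorem \ref{t:existence} uses the interval $[0,1]$ only
through partitions of unity. It applies unchanged to families over any
compact metric space $\cP$ whose slices over a given closed subset are
constant, provided that the width is positive.

\section{The gradient step and its consequences}

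Fix $\rho\in(0,1]$ and a smooth compactly supported map
$\Pi:\RR^N\to\RR^N$ that is the nearest point projection to $M$ on the
closed $\rho$-neighborhood of $M$. Let $A_p$ be the Hessian of $\Pi$ at
$p\in M$. This is a symmetric bilinear map on $\RR^N$ that extends the
second fundamental form. Fix $\Lambda>0$ with
$|A_p(\xi,\xi)|\le\Lambda|\xi|^2$ for all $p\in M$ and $\xi\in\RR^N$, and
abbreviate $\sum_\alpha A_p(v_{e_\alpha},v_{e_\alpha})$ to
$A_p(\nabla v,\nabla v)$.

If $u\in X$ maps into $M$, then its \emph{first variation} is the linear
functional on $X$ given by
\begin{equation}\label{e:first}
 L_u(\phi)=\frac{d}{ds}\Big|_{s=0}\E\big(\Pi(u+s\phi)\big)
 =\int\langle\nabla u,\nabla\phi\rangle
 +\int\langle A_u(\nabla u,\nabla u),\phi\rangle\,.
\end{equation}
The second equality holds because $d\Pi_p$ is the orthogonal projection to
$T_pM$, so that it and its derivatives along $M$ are symmetric. Thus the
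harmonic map equation is $\Delta u=A_u(\nabla u,\nabla u)$. We write
$\|L_u\|$ for the norm of $L_u$ in the dual of $X$.

The first ingredient of Theorem \ref{t:existence} is proved in Section
\ref{s:step}.

\begin{Thm}\label{t:step}
Given $E_0$, there is $c>0$ with the following property. If $\sigma$ is a
sweepout with $\max_t\E(\sigma_t)\le E_0$ and $\epsilon>0$, then some
$\gamma\in\Omega_\sigma$ satisfies
\[
 \E(\gamma_t)+c\,\|L_{\gamma_t}\|^2\le\E(\sigma_t)+\epsilon
 \qquad\text{for all }t\,.
\]
\end{Thm}

\subsection{Compactness of almost critical maps}

The second ingredient is proved in Appendix \ref{a:compact}, using the
estimates of Section \ref{s:area}.

\begin{Pro}\label{p:compact}
Let $u_j\in X$ be maps into $M$ with bounded energy such that
\[
 \text{(A)}\quad\E(u_j)-\Area(u_j)\to0\,,\qquad\qquad
 \text{(B)}\quad\|L_{u_j}\|\to0\,.
\]
Then there are minimal spheres $\omega_1,\dots,\omega_m$, $m\ge0$, such
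that a subsequence of $V_{u_j}$ converges to $\sum_iV_{\omega_i}$.
\end{Pro}

Condition (B) is the Palais--Smale condition in $X$, and by itself it
allows energy to be lost on necks; see section 4 of \cite{Pa}. In the
corresponding result of \cite{CM2}, (B) is replaced by the requirement that
$u_j$ be close to its harmonic replacement on every family of disjoint
balls of small total energy.

\subsection{Good sweepouts from the gradient step}

\begin{proof}[Proof of Theorem \ref{t:existence}]
Choose $\sigma^j\in\Omega_\beta$ with $\max_s\E(\sigma^j_s)\le W+1/j$.
Theorem \ref{t:step}, with $E_0=W+1$ and $\epsilon=1/j$, gives
$\gamma^j\in\Omega_\beta$ with
\begin{equation}\label{e:tight}
 \Area(\gamma^j_s)\le\E(\gamma^j_s)
 \le W+\frac2j-c\,\|L_{\gamma^j_s}\|^2\qquad\text{for all }s\,.
\end{equation}
In particular, $\max_s\E(\gamma^j_s)\to W$. Suppose that the conclusion
fails for some $\epsilon>0$. Then there are slices
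$u_k=\gamma^{j_k}_{s_k}$, with $j_k\to\infty$ and $\Area(u_k)>W-1/k$, at
distance at least $\epsilon$ from every non-empty collection of minimal
spheres of total area $W$. By \eqref{e:tight}, $\Area(u_k)\to W$ and the
$u_k$ satisfy (A) and (B). So a subsequence converges to a collection of
minimal spheres. Its total area is $W$, and it is non-empty since $W>0$.
This is a contradiction.
\end{proof}

\section{Constructing the gradient step}\label{s:step}

The point is that the second derivative of the energy is bounded in the
norm of $X$, so the size of the step does not depend on how concentrated a
slice is.

\begin{proof}[Proof of Theorem \ref{t:step}]
Define $F$ on all of $X$ by $F(u)=\E(\Pi\circ u)$. Its integrand is a
quadratic form in $\nabla u$ whose coefficients are smooth compactly
supported functions of $u$. Hence $F$ is smooth and
\[
 \|F'(u)\|+\|F''(u)\|\le C\,(1+\E(u))\,.
\]
If $u$ maps into $M$, then $F(u)=\E(u)$ and $F'(u)=L_u$. If also
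$\E(u)\le E_0$, then the chain rule gives
$\|\Pi(u+\phi)-u\|\le C\|\phi\|$. By Taylor's theorem, there is therefore
$K=K(M,E_0)$ such that, for all such $u$ and all $\|\phi\|\le\rho$, we have
$\|L_u\|\le K\rho$ and
\begin{align}
 \E\big(\Pi(u+\phi)\big)&\le\E(u)+L_u(\phi)+K\|\phi\|^2\,,\label{e:s1}\\
 \|L_{\Pi(u+\phi)}\|&\le\|L_u\|+K\|\phi\|\,.\label{e:s2}
\end{align}

For each $t$, there is $\phi\in X$ with $\|\phi\|\le\rho$ and
\begin{equation}\label{e:s3}
 L_{\sigma_t}(\phi)+2K\|\phi\|^2<-\frac{\|L_{\sigma_t}\|^2}{8K}+\epsilon\,.
\end{equation}
Namely, take $\phi$ of norm $\|L_{\sigma_t}\|/(4K)$ in a direction that
nearly minimizes $L_{\sigma_t}$. At $t=0$ and $t=1$ this gives $\phi=0$.
Condition \eqref{e:s3} is open in $t$ and convex in $\phi$. A partition of
unity on $[0,1]$ thus produces a continuous path $\phi_t$ that satisfies
\eqref{e:s3}, with $\|\phi_t\|\le\rho$ and $\phi_0=\phi_1=0$.

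Put $\gamma_t=\Pi(\sigma_t+\phi_t)$. Scaling $\phi_t$ down to zero shows
that $\gamma\in\Omega_\sigma$. By \eqref{e:s1} and \eqref{e:s3},
\[
 \E(\gamma_t)+K\|\phi_t\|^2+\frac{\|L_{\sigma_t}\|^2}{8K}
 \le\E(\sigma_t)+\epsilon\,.
\]
By \eqref{e:s2}, the theorem follows with $c=1/(16K)$.
\end{proof}

\section{Area and the Laplacian}\label{s:area}

For an $\RR^N$-valued measure $\mu$ on $\Sp^2$, let $|\mu|$ be its total
variation measure and put $\|\mu\|_1=|\mu|(\Sp^2)$. Integrable functions
are identified with measures, and $|S|$ is the area of a set
$S\subset\Sp^2$.

\subsection{The area bound}

Let $G_y(x)=\frac1{2\pi}\log|x-y|$, where $|x-y|$ is the distance in
$\RR^3$. This is the Green's function of $\Sp^2$:
$\Delta G_y=\delta_y-\frac1{4\pi}$. Set
\[
 k(x,y,z)=|dG_y\wedge dG_z|(x)\le\frac{1}{|x-y|\,|x-z|}\,.
\]
The integral in $x$ of the right side blows up as $z\to y$, but that of $k$
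does not.

\begin{Lem}\label{l:kernel}
For all $y,z\in\Sp^2$, we have $\int_{\Sp^2}k(x,y,z)\,dx\le\frac14$.
\end{Lem}

\begin{proof}
If $z=\pm y$, then $k=0$. Otherwise, the distances $a=|x-y|$ and $b=|x-z|$
determine $x$ up to reflection in the plane spanned by $y$ and $z$. They
satisfy $|a-d|\le b\le a+d$, where $d=|y-z|$. Since $k$ is the Jacobian of
$x\mapsto\frac1{2\pi}(\log a,\log b)$, the area formula gives
\[
 \int k\,dx\le\frac{2}{4\pi^2}\int_0^\infty\int_{|a-d|}^{a+d}
 \frac{db}{b}\,\frac{da}{a}
 =\frac1{2\pi^2}\int_0^\infty\log\frac{1+a}{|1-a|}\,\frac{da}{a}\,,
\]
where we scaled $d$ to $1$. The last integral is twice the integral over
$(0,1)$, so it equals $4\sum_{n\ge0}(2n+1)^{-2}=\pi^2/2$.
\end{proof}

\begin{Pro}\label{p:area}
If $v\in W^{1,2}(\Sp^2,\RR^N)$ and $\mu=\Delta v$ is a finite measure, then
\begin{equation}\label{e:point}
 2J_v(x)\le\iint k(x,y,z)\,d|\mu|(y)\,d|\mu|(z)
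\end{equation}
for almost every $x$. In particular,
$\Area(v)\le\frac18\|\Delta v\|_1^2$.
\end{Pro}

\begin{proof}
Since $\mu(\Sp^2)=0$, the difference $v-\int G_y\,d\mu(y)$ is harmonic and
hence constant. Thus
\begin{equation}\label{e:green}
 \nabla v(x)=\int\nabla G_y(x)\,d\mu(y)\,,
\end{equation}
and the integral converges absolutely for almost every $x$. Insert this in
$v_{e_1}\wedge v_{e_2}$ and average the result with the expression obtained
by exchanging $y$ and $z$. This gives
\[
 2\,v_{e_1}\wedge v_{e_2}=\iint(dG_y\wedge dG_z)(e_1,e_2)\ d\mu(y)\wedge
 d\mu(z)\,,
\]
which implies \eqref{e:point}. Integrate in $x$ and use Lemma
\ref{l:kernel} to get the area bound.
\end{proof}

\subsection{Concentration of energy}

We will apply \eqref{e:point} to the following class of sequences. The maps
need not take values in $M$, which will allow us to subtract bubbles.

\begin{Def}\label{d:adm}
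A sequence $v_j\in W^{1,2}(\Sp^2,\RR^N)$ of bounded energy is
\emph{admissible} if $\E(v_j)-\Area(v_j)\to0$ and each $\Delta v_j$ is a
finite measure with
\[
 |\Delta v_j|\le\Lambda\,|\nabla v_j|^2+\eta_j\,,
\]
where the $\eta_j$ are non-negative measures with $\|\eta_j\|_1\to0$.
\end{Def}

The measures $\Delta v$, $|\nabla v|^2$ and $J_v$ are conformally
invariant. So if $v_j$ is admissible, then so is $v_j\circ g_j$ for any
M\"obius transformations $g_j$ of $\Sp^2$. Put $\epsilon_0=4/\Lambda^2$.

\begin{Lem}\label{l:conc}
If $v_j$ is admissible, then there are a subsequence and $v\in W^{1,2}$
such that $\nabla v_j\to\nabla v$ weakly in $L^2$ and almost everywhere,
and such that $|\nabla v_j-\nabla v|^2$ converges weakly to a measure $\nu$
consisting of finitely many atoms, each of mass at least $\epsilon_0$.
\end{Lem}

\begin{proof}
Pass to a subsequence so that $\nabla v_j\to\nabla v$ weakly in $L^2$ and,
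weakly as measures,
\[
 \Delta v_j\to\Delta v\,,\qquad\lambda_j:=|\Delta v_j|\to\lambda\,,\qquad
 |\nabla v_j-\nabla v|^2\to\nu\,.
\]
Then $|\nabla v_j|^2\to|\nabla v|^2+\nu$, so admissibility gives
$\lambda(\{x\})\le\Lambda\,\nu(\{x\})$ for every $x$.

The map $y\mapsto\nabla G_y$ is continuous from $\Sp^2$ to $L^1$. It is
therefore a uniform limit of finite sums $\sum_i\chi_i(y)\nabla G_{y_i}$
with continuous $\chi_i$. By \eqref{e:green} and the weak convergence of
$\Delta v_j$, it follows that $\nabla v_j\to\nabla v$ in $L^1$, and we may
assume convergence almost everywhere.

Let $S_j=\{|\nabla v_j-\nabla v|>1\}$, so that $|S_j|\to0$. The integral of
$|\nabla v_j-\nabla v|^2$ over the complement of $S_j$ tends to zero, as
does the integral of $|\nabla v|^2$ over $S_j$. Moreover,
$|\nabla v_j|^2-2J_{v_j}\to0$ in $L^1$. Hence $\nu$ is also the weak limit
of $2J_{v_j}\mathbf 1_{S_j}$.

Given an open set $U$ and $\delta>0$, let $D_\delta$ be the compact set of
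pairs $(y,z)$ that lie within $\delta$ of a common point of $\overline U$.
If $x\in U$ and $(y,z)\notin D_\delta$, then
\[
 k(x,y,z)\le\delta^{-1}\left(|x-y|^{-1}+|x-z|^{-1}\right).
\]
Also, $\int_S|x-y|^{-1}dx\le C|S|^{1/2}$ for any set $S$. Integrate
\eqref{e:point} over $U\cap S_j$, using these two bounds off $D_\delta$ and
Lemma \ref{l:kernel} on $D_\delta$, to get
\[
 \int_{U\cap S_j}2J_{v_j}\le\frac14\,(\lambda_j\times\lambda_j)(D_\delta)
 +\frac C\delta\,|S_j|^{1/2}\,\|\lambda_j\|_1^2\,.
\]
Letting $j\to\infty$ gives
$\nu(U)\le\frac14(\lambda\times\lambda)(D_\delta)$. As $\delta\to0$, the
sets $D_\delta$ decrease to the diagonal of
$\overline U\times\overline U$. Therefore
\[
 \nu(U)\le\frac14\sum_{x\in\overline U}\lambda(\{x\})^2
 \le\frac1{\epsilon_0}\sum_{x\in\overline U}\nu(\{x\})^2\,.
\]
Shrinking $U$ to a point shows that each atom of $\nu$ has mass at least
$\epsilon_0$, so there are finitely many. The same inequality shows that
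$\nu(U)=0$ when $\overline U$ contains no atom.
\end{proof}

The next lemma takes the place of the usual analysis of necks.

\begin{Lem}\label{l:nonzero}
If $v_j$ is admissible and $\E(v_j)$ does not tend to zero, then there are
M\"obius transformations $g_j$ such that a subsequence of
$\nabla(v_j\circ g_j)$ has a non-zero weak limit in $L^2$.
\end{Lem}

\begin{proof}
We may assume that $\int|\nabla v_j|^2>\epsilon$ for all $j$, where
$0<\epsilon<\epsilon_0$. Identify $\Sp^2$ with $\RR^2\cup\{\infty\}$. For
each $j$, the function $r\mapsto\sup_x\int_{B_r(x)}|\nabla v_j|^2$ is
continuous, tends to zero as $r\to0$, and exceeds $\epsilon$ for large $r$.
So, after composing $v_j$ with a translation and a dilation,
\[
 \int_{B_1(x)}|\nabla v_j|^2\le\epsilon\quad\text{for all }x\in\RR^2\,,
 \qquad\int_{B_1(0)}|\nabla v_j|^2\ge\frac\epsilon2\,.
\]
Apply Lemma \ref{l:conc}. Since $|\nabla v_j|^2\to|\nabla v|^2+\nu$ and
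$\epsilon<\epsilon_0$, the first inequality shows that $\nu$ has no atom in
$\RR^2$. Thus $\nabla v_j\to\nabla v$ in $L^2(B_1(0))$, and the second
inequality gives $\nabla v\ne0$.
\end{proof}

\appendix

\section{The proof of Proposition \ref{p:compact}}\label{a:compact}

We correct $u_j$ slightly to get an admissible sequence, and subtract as
many bubbles as possible. The remainder is again admissible, so Lemma
\ref{l:nonzero} forces its energy to zero. We pass to subsequences without
changing notation.

\begin{proof}[Proof of Proposition \ref{p:compact}]
\underline{Step 1: An admissible sequence}. The map
$\phi\mapsto(\phi,\nabla\phi)$ embeds $X$ isometrically in the direct sum
of $C^0$ and the Hilbert space of $L^2$ gradients. By the Hahn--Banach and
Riesz theorems, there are measures $\mu_j$ and maps $b_j\in W^{1,2}$ with
\[
 L_{u_j}(\phi)=\int\langle\phi,d\mu_j\rangle
 +\int\langle\nabla b_j,\nabla\phi\rangle\,,\qquad
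 \|\mu_j\|_1,\ \|\nabla b_j\|_{L^2}\le\|L_{u_j}\|\,.
\]
Set $f_j=u_j-b_j$. By \eqref{e:first},
$\Delta f_j=A_{u_j}(\nabla u_j,\nabla u_j)-\mu_j$. So (B) gives
$\|\nabla f_j-\nabla u_j\|_{L^2}\to0$ and
\begin{equation}\label{e:feq}
 \|\Delta f_j-A_{u_j}(\nabla f_j,\nabla f_j)\|_1\to0\,.
\end{equation}
Together with (A) and \eqref{e:areacont}, this shows that $f_j$ is
admissible.

\vskip1mm\noindent
\underline{Step 2: Bubbles}. Let $g_j$ be any M\"obius transformations.
Along a subsequence, $u_j\circ g_j$ converges weakly in $W^{1,2}$ and
almost everywhere to a map $\omega:\Sp^2\to M$. By Lemma \ref{l:conc}, we
may assume that $\nabla(f_j\circ g_j)\to\nabla\omega$ almost everywhere and
in $L^2_{loc}(\Sp^2\setminus\cS)$, where $\cS$ is finite. Since
\eqref{e:feq} is conformally invariant, we get in the limit
\[
 \Delta\omega=A_\omega(\nabla\omega,\nabla\omega)
\]
weakly on $\Sp^2\setminus\cS$. The right side is integrable and
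$\nabla\omega\in L^2$, so a logarithmic cutoff extends the equation across
$\cS$. A weakly harmonic $W^{1,2}$ map from a surface to a closed manifold
is smooth (theorem 4.1.1 in \cite{He}), so $\omega$ is smooth. It is
conformal by Fatou's lemma, applied to
$|\nabla(f_j\circ g_j)|^2-2J_{f_j\circ g_j}\ge0$.

If $\omega$ is not constant, we call it a \emph{bubble} with \emph{frame}
$g_j$. A bubble is a minimal sphere, and Proposition \ref{p:area} gives
$\E(\omega)=\Area(\omega)\le\frac12\Lambda^2\E(\omega)^2$. That is,
\begin{equation}\label{e:gap}
 \E(\omega)\ge\epsilon_0/2\,.
\end{equation}

\vskip1mm\noindent
\underline{Step 3: Subtracting bubbles}. Call two frames $g_j$ and $g_j'$
\emph{separated} if $g_j^{-1}g_j'$ eventually leaves each compact subset of
the M\"obius group. Up to rotations on both sides, $g_j^{-1}g_j'$ is then a
dilation by a factor tending to infinity, so
\begin{equation}\label{e:sep}
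 |\nabla(g_j^{-1}g_j')|\to0\quad\text{in measure.}
\end{equation}
Suppose that, along some subsequence, we have bubbles
$\omega_1,\dots,\omega_m$ with pairwise separated frames
$g_{1,j},\dots,g_{m,j}$; here $m=0$ is allowed. Put
\[
 w_{i,j}=\omega_i\circ g_{i,j}^{-1}\,,\qquad v_j=f_j-\sum_iw_{i,j}\,.
\]
By \eqref{e:sep} and Step 2,
\begin{equation}\label{e:L1}
 \nabla(w_{l,j}\circ g_{i,j})\to0\quad(l\ne i)\,,\qquad
 \nabla(v_j\circ g_{i,j})\to0
\end{equation}
in measure. These sequences are bounded in $L^2$, so \eqref{e:L1} also
holds in $L^1$. Recall that $\nabla\omega_i$ is bounded and that
$u_j\circ g_{i,j}\to\omega_i$ boundedly almost everywhere. Changing
variables by $g_{i,j}$, we conclude that for each $i$
\[
 \int|\nabla w_{i,j}|\,\Big(|\nabla v_j|+\sum_{l\ne i}|\nabla w_{l,j}|\Big)
 \to0\,,\qquad\int|\nabla w_{i,j}|^2\,|u_j-w_{i,j}|\to0\,.
\]
Now substitute $f_j=v_j+\sum_iw_{i,j}$ in the quadratic expressions
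$|\nabla f_j|^2$, $(f_j)_{e_1}\wedge(f_j)_{e_2}$ and
$A_{u_j}(\nabla f_j,\nabla f_j)$. The first limit removes all cross terms.
The second lets us replace $A_{u_j}(\nabla w_{i,j},\nabla w_{i,j})$ by
$A_{w_{i,j}}(\nabla w_{i,j},\nabla w_{i,j})=\Delta w_{i,j}$. We obtain
\begin{align}
 \E(f_j)&=\E(v_j)+\sum_i\E(\omega_i)+o(1)\,,\label{e:split}\\
 \Area(f_j)&\le\Area(v_j)+\sum_i\Area(\omega_i)+o(1)\,,\notag\\
 A_{u_j}(\nabla f_j,\nabla f_j)&=A_{u_j}(\nabla v_j,\nabla v_j)
 +\sum_i\Delta w_{i,j}+o(1)\quad\text{in }L^1\,.\notag
\end{align}
Since the $\omega_i$ are conformal, the first two lines give
$\E(v_j)-\Area(v_j)\to0$. The third line and \eqref{e:feq} give
$\|\Delta v_j-A_{u_j}(\nabla v_j,\nabla v_j)\|_1\to0$. Hence $v_j$ is
admissible.

\vskip1mm\noindent
\underline{Step 4: No energy is left}. By \eqref{e:gap} and
\eqref{e:split}, $m\le2\sup_j\E(u_j)/\epsilon_0$. Choose the subsequence
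and the bubbles in Step 3 so that $m$ is as large as possible. We claim
that $\E(v_j)\to0$.

If not, Lemma \ref{l:nonzero} gives a subsequence and $g_j$ such that
$\nabla(v_j\circ g_j)$ has a non-zero weak limit. The frame $g_j$ is
separated from each $g_{i,j}$. For if $g_{i,j}^{-1}g_j$ stayed in a compact
set along a subsequence, then \eqref{e:L1} would give
$\nabla(v_j\circ g_j)\to0$ in $L^1$ along it. By \eqref{e:sep}, each
$\nabla(w_{i,j}\circ g_j)$ therefore tends weakly to zero, and
$\nabla(f_j\circ g_j)$ has the same non-zero limit as
$\nabla(v_j\circ g_j)$. Step 2 now provides a bubble with frame $g_j$,
contradicting the maximality of $m$.

This proves the claim. By \eqref{e:split} and (A),
\begin{equation}\label{e:mass}
 \Area(u_j)\to\sum_i\Area(\omega_i)\,.
\end{equation}

\vskip1mm\noindent
\underline{Step 5: Varifold convergence}. Let $U_{i,j}$ be the set where
$|\nabla g_{i,j}^{-1}|>|\nabla g_{l,j}^{-1}|$ for all $l\ne i$. For fixed
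$j$ these sets are disjoint. By \eqref{e:sep} and the chain rule, the area
of $\Sp^2\setminus g_{i,j}^{-1}(U_{i,j})$ tends to zero. We may thus assume
that, almost everywhere, the characteristic function of
$g_{i,j}^{-1}(U_{i,j})$ tends to one and $u_j\circ g_{i,j}$ converges to
$\omega_i$ together with its gradient. Let $\psi\ge0$, restrict the
integral \eqref{e:var} for $u_j$ to each $U_{i,j}$, and change variables by
$g_{i,j}$. Fatou's lemma gives
\[
 \liminf_{j\to\infty}V_{u_j}(\psi)\ge\sum_iV_{\omega_i}(\psi)\,.
\]
For general $\psi$, apply this to $\max|\psi|\pm\psi$ and use
\eqref{e:mass} to get $V_{u_j}(\psi)\to\sum_iV_{\omega_i}(\psi)$.
\end{proof}

\begin{Rem}\label{r:reg}
In Step 2 it is enough to know the classical fact that \emph{continuous}
weakly harmonic maps are smooth. Continuity of a conformal weakly harmonic
map $\omega$, first proved by Gr\"uter, \cite{Gr}, also follows from
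Proposition \ref{p:area}. Let $e(r)=\int_{B_r(x)}|\nabla\omega|^2$, let
$\bar\omega$ be the mean of $\omega$ on $B_{2r}\setminus B_r$, and let
$\chi$ be a standard cutoff between $B_r$ and $B_{2r}$. The proposition,
applied to $\chi\,(\omega-\bar\omega)$, and the Poincar\'e inequality on
the annulus give
\[
 e(r)\le C\,e(2r)^2+C\,\big(e(2r)-e(r)\big)\,.
\]
For small $r$ we have $Ce(2r)\le1/2$ at every $x$, and so
$e(r)\le\frac{C+1/2}{C+1}\,e(2r)$. By Morrey's growth lemma, $\omega$ is
H\"older continuous.
\end{Rem}

\section{Energy, area, and positivity of the width}\label{a:eq}

\subsection{Energy and area}

We follow the idea in \cite{CM2}, using uniformization in the following
form (\cite{AB}, \cite{EE}). Let $g_0$ be the round metric and fix three
points of $\Sp^2$. For each smooth metric $q$ on $\Sp^2$, there is a unique
orientation preserving conformal diffeomorphism
$\Phi_q:(\Sp^2,g_0)\to(\Sp^2,q)$ fixing these points, and $q\mapsto\Phi_q$
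is continuous in the $C^\infty$ topologies.

\begin{proof}[Proof of Proposition \ref{p:eq}(1)]
Area is at most energy. So it suffices, given $\sigma\in\Omega_\beta$, to
find sweepouts in $\Omega_\beta$ whose maximal energy exceeds
$\max_t\Area(\sigma_t)$ by as little as we like.

The heat semigroup $e^{r\Delta}$ is a strongly continuous contraction
semigroup on $X$ that fixes constants. Hence, for small $r\ge0$, the maps
$\Pi(e^{r\Delta}\sigma_t)$ form a homotopy of sweepouts, and they converge
to $\sigma_t$ in $X$, uniformly in $t$, as $r\to0$. By \eqref{e:areacont},
we may therefore assume that $t\mapsto\sigma_t$ is continuous into
$C^\infty$.

For $\delta>0$ and $s\in[0,1]$, put $q(s,t)=s\,\sigma_t^*g+\delta g_0$.
Since $\Phi_{q(0,t)}$ is the identity, $\sigma_t\circ\Phi_{q(s,t)}$ is a
homotopy of sweepouts starting at $\sigma$. At $s=1$, we have
$\sigma_t^*g\le q(1,t)$, and conformality gives
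\[
 \E(\sigma_t\circ\Phi_{q(1,t)})\le
 \frac12\int_{\Sp^2}\operatorname{Tr}_{g_0}\big(\Phi_{q(1,t)}^*\,q(1,t)\big)
 =\Area\big(\Sp^2,q(1,t)\big)\,.
\]
As $\delta\to0$, the right side tends to $\Area(\sigma_t)$ uniformly in
$t$.
\end{proof}

\subsection{Positivity}

This uses the averaging argument of Schoen and Uhlenbeck, \cite{SU}.

\begin{proof}[Proof of Proposition \ref{p:eq}(2)]
Given a sweepout $\sigma$ and $0<r\le\pi$, let $\sigma^r_t(x)$ be the mean
of $\sigma_t$ over the geodesic ball $B_r(x)\subset\Sp^2$, and put
$\sigma^0_t=\sigma_t$. This is continuous in $(r,t,x)$. By the Poincar\'e
inequality,
\[
 \dist(\sigma^r_t(x),M)^2\le\frac{1}{|B_r|}\int_{B_r(x)}
 |\sigma_t-\sigma^r_t(x)|^2\le C\,\E(\sigma_t)\,,
\]
with $C$ independent of $r$. Suppose that $C\max_t\E(\sigma_t)\le\rho^2$.
Then $\Pi\circ\sigma^r$ is a homotopy of maps from $\Sp^3$ to $M$. At
$r=\pi$ every slice is constant, so the map factors through $[0,1]$ and is
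null-homotopic. Hence $W\ge\rho^2/C$ when $\beta$ is non-trivial.
\end{proof}

\end{document}
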